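\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\title{Finite-Parameter Feedback Control of the Chafee-Infante Equation\\
- A Proof by One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Azouani and Titi on
the global well-posedness and stabilization of the Chafee-Infante equation
under a general interpolant feedback. The hypotheses, including their
constants, are unchanged. A single inequality for the difference of two forced
solutions yields existence, uniqueness, continuous dependence and exponential
decay. In particular, it shows that the Galerkin approximations form a Cauchy
sequence, uniformly in time. No compactness theorem, weak limit or abstract
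existence theory is used.
\end{abstract}

\noindent{\bf Keywords.} Chafee-Infante equation, feedback stabilization,
interpolant operators, monotonicity, Galerkin method.\\
{\bf Mathematics Subject Classification (2020):} 35K57, 93B52, 93C20, 93D15.

\section{Introduction}

For many dissipative evolution equations, finitely many measurements of a
solution determine its behavior for large times (see, e.g., \cite{FP,Temam},
and references therein). Azouani and Titi \cite{AT} turned this property into a
method of control, in which the measurements are interpolated and fed back into
the equation as a damping term. Their scheme has since been applied to data
assimilation \cite{AOT} and to damped wave equations \cite{KT}, and it has been
tested numerically in \cite{LT}.

The model problem of \cite{AT} is the controlled Chafee-Infante equation
\begin{equation}\label{RD}
u_t-\nu u_{xx}-\alpha u+u^3=-\mu I_h(u),\qquad u_x(0)=u_x(L)=0,
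\end{equation}
with $\nu,\alpha>0$. Without the control, the zero solution is unstable. We
write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2=L^2(0,L)$, and we set
$\|\varphi\|_{H^1}^2=L^{-2}\|\varphi\|^2+\|\varphi_x\|^2$. The interpolant is
any linear map $I_h:H^1\to L^2$ such that
\begin{equation}\label{A1}
\|\varphi-I_h(\varphi)\|\le c\,h\,\|\varphi\|_{H^1}
\qquad\hbox{for all }\varphi\in H^1 .
\end{equation}
It may be built, for instance, from Fourier modes, local averages or nodal
values. The main result of \cite{AT}, Theorem 4.1 there, assumes that
\begin{equation}\label{A2}
\mu\ge 2\alpha+3\nu L^{-2}\qquad\hbox{and}\qquad \nu\ge\mu c^2h^2 .
\end{equation}
It asserts that, for every $T>0$ and every initial value in $L^2$, equation
\eqref{RD} has a unique solution in the Banach space
\[
X_T=C([0,T];L^2)\cap L^2(0,T;H^1),
\]
that this solution depends continuously on the initial value, and that
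$\|u(t)\|$ and $\int_t^{t+\tau}\|u_x\|^2\,ds$ tend to zero as $t\to\infty$, for
every $\tau>0$.

The proof in \cite{AT} consists of two formal energy estimates, one for a
solution and one for a difference of solutions. For the construction of the
solution it refers to the Galerkin and compactness method. Written out, that
method requires a further estimate on the time derivative, the extraction of
weakly convergent subsequences, the Aubin-Lions theorem to identify the limit
of the cubic term, and the Lions-Magenes lemma to recover continuity in time
and the energy identity (cf.\ \cite{Lions,Temam}). More recently, Del Sarto,
Hieber, Palma and Z\"ochling \cite{DHPZ} have treated feedback of this type for
a large class of semilinear equations, including the one-dimensional Allen-Cahn
equation, under a different condition on the interpolant. Their approach rests
on maximal regularity, interpolation spaces, and an abstract local existence
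theorem with a blow-up criterion.

In this paper we prove the whole theorem, existence included, without these
tools. We establish one inequality, \eqref{key} below, and apply it to three
pairs of functions. Two solutions give uniqueness and decay. A Galerkin
approximation and zero give the {\it a priori} bound. Two Galerkin
approximations give the Cauchy property in $X_T$, and hence existence. Beyond
basic integration theory, we need only Parseval's identity and the existence
theorem for ordinary differential equations.

The ingredients have precedents. The use of the sign of the cubic term, and the
absorption of the interpolation error by the diffusion, come from \cite{AT}.
Expressing them as a monotonicity property follows the classical theory of
monotone operators \cite{Lions}, although we use none of its theorems; the
coercivity of the controlled linear part is also exploited in \cite{DHPZ}.
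Direct proofs that Galerkin approximations are Cauchy were given, for fluid
equations, by Glatt-Holtz and Temam \cite{GT}; see also \cite{Z}. Galerkin
error estimates that are uniform in time were obtained by Heywood
\cite{Heywood} and, in the presence of interpolant feedback, by Mondaini and
Titi \cite{MT}. Our contribution is the observation that, for \eqref{RD} with
$L^2$ data, the stabilization estimate is already such a Cauchy estimate, so
that no separate existence theory is needed.

The proof is contained in sections \ref{sec:F} and \ref{sec:main}. The two
short sections that follow are supplements, which recover the results of
\cite{AT} on decay in $H^1$ and on point controllers.

\section{Interpolant feedback and monotonicity}\label{sec:F}

In this section and the next two we assume \eqref{A1} and \eqref{A2}. We
collect the reaction and the feedback in the map
\[
F(\varphi)=\varphi^3-\alpha\varphi+\mu I_h(\varphi),
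\]
and we prove the two properties of $F$ that will be needed.

\begin{prop}\label{prop:mon}
Let $\varphi,\psi\in H^1$ and $w=\varphi-\psi$. Then
\begin{equation}\label{mon}
2\nu\|w_x\|^2+2\big(F(\varphi)-F(\psi),w\big)\ge\nu\|w\|_{H^1}^2 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} By \eqref{A1},
\[
2(I_h(w),w)=\|w\|^2+\|I_h(w)\|^2-\|w-I_h(w)\|^2\ge\|w\|^2-c^2h^2\|w\|_{H^1}^2 .
\]
Since $(\varphi^3-\psi^3)w\ge0$, the left-hand side of \eqref{mon} is at least
\[
2\nu\|w_x\|^2+(\mu-2\alpha)\|w\|^2-\mu c^2h^2\|w\|_{H^1}^2 ,
\]
and by \eqref{A2} this is at least $2\nu\|w\|_{H^1}^2-\nu\|w\|_{H^1}^2$. \qed

\begin{prop}\label{prop:F}
If $\varphi\in H^1$ and $\|\varphi\|\le R$, then
\begin{equation}\label{growth}
\|F(\varphi)\|\le K\|\varphi\|_{H^1},\qquad K=3R^2+\alpha L+\mu(L+ch).
\end{equation}
Moreover, $F$ is continuous from $X_T$ to $L^2(0,T;L^2)$.
\end{prop}

\noindent{\bf Proof.} By \eqref{A1}, the linear part of $F$ maps $H^1$ to $L^2$
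with norm at most $\alpha L+\mu(L+ch)$. For the cubic part, we average the
inequality $\varphi(x)^2\le\varphi(y)^2+2\|\varphi\|\|\varphi_x\|$ over
$y\in[0,L]$ and obtain Agmon's inequality
\begin{equation}\label{agmon}
\|\varphi\|_{L^\infty}^2\le3\|\varphi\|\,\|\varphi\|_{H^1}.
\end{equation}
Hence $\|\varphi^3\|\le3\|\varphi\|^2\|\varphi\|_{H^1}$, which proves
\eqref{growth}. Squaring this bound and integrating in time shows that $X_T$
embeds continuously in $L^6((0,L)\times(0,T))$. Finally, $u\mapsto u^3$ is
continuous from $L^6$ to $L^2$, by H\"older's inequality. \qed

\section{Well-posedness and stabilization from one inequality}\label{sec:main}

Let $e_k$, $k\ge0$, be the functions $\cos(k\pi x/L)$, normalized in $L^2$. For
$n\ge1$, let $P_n$ be the orthogonal projection onto the span of
$e_0,\dots,e_n$, and let $Q_n=I-P_n$. If $\varphi\in H^1$, an integration by
parts shows that $(P_n\varphi)_x$ is the $n$-th partial sum of the sine series
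of $\varphi_x$. Therefore, by Parseval's identity,
\begin{equation}\label{fourier}
P_n\varphi\to\varphi\ \hbox{ in }H^1,\qquad
\|P_n\varphi\|_{H^1}\le\|\varphi\|_{H^1},\qquad
\|Q_n\varphi\|\le\frac{L}{\pi n}\|\varphi\|_{H^1}.
\end{equation}

Given $f\in L^2(0,T;L^2)$, we call $u\in X_T$ a {\it solution with force $f$}
if
\begin{equation}\label{weak}
(u(t)-u(0),\varphi)+\int_0^t\big[\nu(u_x,\varphi_x)+(F(u),\varphi)\big]\,ds
=\int_0^t(f,\varphi)\,ds
\end{equation}
for all $\varphi\in H^1$ and $t\in[0,T]$. For $f=0$ this is the usual weak
formulation of \eqref{RD}. By \eqref{fourier}, it is enough to check
\eqref{weak} for $\varphi=e_k$, $k\ge0$.

\begin{lem}\label{lem:key}
Let $u$ and $v$ be solutions with forces $f$ and $g$, and let $w=u-v$. Then
$\|w\|^2$ is absolutely continuous and, for almost every $t$,
\begin{equation}\label{key}
\frac{d}{dt}\|w\|^2+\nu\|w\|_{H^1}^2\le2(f-g,w).
\end{equation}
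\end{lem}

\noindent{\bf Proof.} Set $G=F(u)-F(v)-f+g\in L^2(0,T;L^2)$. By \eqref{weak},
each coefficient $w_k=(w,e_k)$ is absolutely continuous, and
$\dot w_k+\nu(w_x,e_k')+(G,e_k)=0$. We multiply by $2w_k$, sum over $k\le n$
and integrate:
\[
\|P_nw(t)\|^2-\|P_nw(0)\|^2
+2\int_0^t\big[\nu(w_x,(P_nw)_x)+(G,P_nw)\big]\,ds=0 .
\]
By \eqref{fourier} and dominated convergence, the same identity holds with $w$
in place of $P_nw$. It remains to differentiate it and apply \eqref{mon}. \qed

\subsection{Uniqueness and decay}

Let $w$ be the difference of two solutions of \eqref{RD} in $X_T$. The
right-hand side of \eqref{key} vanishes, and
$\|w\|_{H^1}^2\ge L^{-2}\|w\|^2$, so $e^{\nu t/L^2}\|w(t)\|^2$ is
nonincreasing. Integrating \eqref{key} over $[t,T]$ as well, we obtain
\begin{equation}\label{contr}
\nu\int_t^T\|w\|_{H^1}^2\,ds\le\|w(t)\|^2\le e^{-\nu t/L^2}\|w(0)\|^2,
\qquad 0\le t\le T .
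\end{equation}
This gives uniqueness and continuous dependence. Since zero is a solution, it
also gives decay.

\subsection{Existence}

Let $u_0\in L^2$, let $R=\|u_0\|$, and let $K$ be as in \eqref{growth}. The
Galerkin system
\begin{equation}\label{gal}
\partial_tu_n-\nu\,\partial_x^2u_n+P_nF(u_n)=0,\qquad u_n(0)=P_nu_0,
\end{equation}
is an ordinary differential equation in the range of $P_n$, with a polynomial
vector field. On its interval of existence, $u_n$ is a solution with force
\[
f_n=Q_nF(u_n),
\]
and this force is orthogonal to the range of $P_n$.

First, we apply \eqref{key} to the pair $u_n,0$. Since $(f_n,u_n)=0$, we get
\begin{equation}\label{bound}
\|u_n(t)\|^2+\nu\int_0^t\|u_n\|_{H^1}^2\,ds\le R^2 .
\end{equation}
In particular, $u_n$ exists for all $t\ge0$.

Next, we apply \eqref{key} to the pair $u_m,u_n$, with $m>n$. Of the four
products in $(f_m-f_n,u_m-u_n)$, three vanish by orthogonality. We estimate the
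fourth by \eqref{growth} and \eqref{fourier}:
\begin{equation}\label{res}
(f_m-f_n,u_m-u_n)=-(F(u_n),Q_nu_m)
\le\frac{KL}{\pi n}\,\|u_n\|_{H^1}\|u_m\|_{H^1}.
\end{equation}
Integrating \eqref{key}, and using the Cauchy-Schwarz inequality and
\eqref{bound}, we find for all $t\ge0$
\begin{equation}\label{cauchy}
\|u_m(t)-u_n(t)\|^2+\nu\int_0^t\|u_m-u_n\|_{H^1}^2\,ds
\le\|Q_nu_0\|^2+\frac{2KLR^2}{\pi\nu n}.
\end{equation}
Thus $(u_n)$ is a Cauchy sequence in every $X_T$. Its limit $u$ satisfies
$u(0)=u_0$, and $F(u_n)\to F(u)$ in $L^2(0,T;L^2)$ by Proposition
\ref{prop:F}. Since $(f_n,e_k)=0$ for $n\ge k$, letting $n\to\infty$ in
\eqref{weak} with $\varphi=e_k$ shows that $u$ solves \eqref{RD}.

Together with \eqref{contr}, this proves the theorem of Azouani and Titi.

\begin{thm}\label{thm:main}
Let $I_h:H^1\to L^2$ be linear, and assume \eqref{A1} and \eqref{A2}. For every
$u_0\in L^2$ and every $T>0$, equation \eqref{RD} has exactly one solution
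$u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ with $u(0)=u_0$. The map $u_0\mapsto u$ is
Lipschitz continuous from $L^2$ into this space, uniformly in $T$. Moreover,
for all $t\ge0$,
\begin{equation}\label{decay}
\nu\int_t^\infty\|u(s)\|_{H^1}^2\,ds\le\|u(t)\|^2\le e^{-\nu t/L^2}\|u_0\|^2 .
\end{equation}
In particular, $\|u(t)\|\to0$ and $\int_t^{t+\tau}\|u_x(s)\|^2\,ds\to0$ as
$t\to\infty$, for every $\tau>0$.
\end{thm}

\subsection*{Remark 3.1}
To steer $u$ towards a nonzero solution $v$ of the uncontrolled equation, one
adds the force $f=\mu I_h(v)$ to \eqref{RD}, as in \cite{AT}. Then $u$ and $v$
are solutions with the same force, so \eqref{contr} holds for $w=u-v$. For
existence, put $P_nf$ on the right-hand side of \eqref{gal}, now understood in
integrated form. Since
$2(f,u_n)\le\frac{2L^2}{\nu}\|f\|^2+\frac\nu2\|u_n\|_{H^1}^2$, Lemma
\ref{lem:key} bounds $u_n$ in $X_T$. In \eqref{res}, $F(u_n)$ is replaced by
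$F(u_n)-f$, which is bounded in $L^2(0,T;L^2)$, and the Cauchy property follows
as before.

\subsection*{Remark 3.2}
Assumption \eqref{A2} entered only through \eqref{mon}, and the proof works
with any lower bound $\delta\|w\|_{H^1}^2$, $\delta>0$, there. For example, let
$I_h$ take averages over $N$ equal cells of length $h=L/N$. This is an
orthogonal projection, and $\|w-I_h(w)\|\le(h/\pi)\|w_x\|$ by the Poincar\'e
inequality. Suppose that $\mu\ge\lambda>\alpha$, where $\lambda=\nu(\pi/h)^2$.
Then $q=\nu\|w_x\|^2+\mu\|I_h(w)\|^2$ satisfies $q\ge\lambda\|w\|^2$, and hence
$2q\ge\nu\|w\|_{H^1}^2$. The left-hand side of \eqref{mon} is at least
$2q-2\alpha\|w\|^2$, so one may take $\delta=(1-\alpha/\lambda)\nu$.

This gives Theorem 2.1 of \cite{AT}, with $\pi/h$ in place of the $2\pi/h$
printed there. The correction is necessary. If $\alpha>\lambda$, the equation
$-\nu\varphi''=\alpha\varphi-\varphi^3$ has an even positive solution on
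$(-h/2,h/2)$ that vanishes at the endpoints \cite{CI}. Its extension by
$\varphi(x+h)=-\varphi(x)$ has zero average on every cell, and is therefore a
nonzero steady state of \eqref{RD} for every $\mu$.

\section{Decay in the $H^1$-norm}

The bound \eqref{growth} upgrades the decay to $H^1$, with no further analysis
of the feedback. Let $u$ be as in Theorem \ref{thm:main}, and let $z=P_nu$. By
\eqref{weak}, $z_t=\nu z_{xx}-P_nF(u)$ for almost every $t$. Consequently,
\[
\frac{d}{dt}\|z_x\|^2=-2\nu\|z_{xx}\|^2+2(F(u),z_{xx})
\le\frac{\|F(u)\|^2}{2\nu}\le\frac{K^2}{2\nu}\|u\|_{H^1}^2 .
\]
Fix $t\ge0$ and $\tau>0$. We integrate from $s$ to $t+\tau$, average over
$s\in(t,t+\tau)$, and use \eqref{fourier} and \eqref{decay}. The resulting
bound does not depend on $n$. Hence, by Parseval's identity,
$u(t+\tau)\in H^1$ and
\[
\|u_x(t+\tau)\|^2\le\frac1\nu\Big(\frac1\tau+\frac{K^2}{2\nu}\Big)
e^{-\nu t/L^2}\|u_0\|^2 .
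\]

\section{Point observations and point controllers}

In this section all functions are $L$-periodic, $X_T$ is defined with
$H^1_{per}$, and $P_n$ projects onto the trigonometric polynomials of degree at
most $n$, so that \eqref{fourier} still holds. Let $h=L/N$, and let
$x_k,\overline x_k\in J_k=[(k-1)h,kh]$ for $k=1,\dots,N$. Following section 6
of \cite{AT}, we consider $u_t-\nu u_{xx}+F(u)=0$, where now
\[
F(\varphi)=\varphi^3-\alpha\varphi
+\mu h\sum_{k=1}^N\varphi(\overline x_k)\,\delta_{x_k}\in H^{-1}_{per}.
\]
We write $(\cdot,\cdot)$ also for the duality pairing. The next statement is
Theorem 6.1 of \cite{AT}.

\begin{thm}
Let $\mu>4\alpha$ and $\nu\ge2\mu h^2$. For every $u_0\in L^2$ and $T>0$ there
is exactly one solution $u\in X_T$ with $u(0)=u_0$. It satisfies
$u\in L^4(0,T;L^4)$ and $u_t\in L^2(0,T;H^{-1}_{per})$. Moreover, $\|u(t)\|$
and $\int_t^\infty\|u_x\|^2\,ds$ decay exponentially.
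\end{thm}

\noindent{\bf Proof.} Given $w\in H^1_{per}$, let $a$ and $b$ be the step
functions equal to $w(\overline x_k)$ and $w(x_k)$ on $J_k$. Two values of $w$
on $J_k$ differ by at most $h^{1/2}\|w_x\|_{L^2(J_k)}$, so $\|a-b\|$ and
$\|w-b\|$ are at most $h\|w_x\|$. Since
$\|b\|^2\ge\frac12\|w\|^2-\|w-b\|^2$, we have
\[
2h\sum_{k=1}^Nw(\overline x_k)w(x_k)=2(a,b)\ge\|b\|^2-\|a-b\|^2
\ge\tfrac12\|w\|^2-2h^2\|w_x\|^2 .
\]
Thus \eqref{mon} holds with the constant
$\min\{\nu,(\frac\mu2-2\alpha)L^2\}$ on its right-hand side.

The feedback part of $(F(\varphi),\psi)$ is bounded by
$\mu L\|\varphi\|_{L^\infty}\|\psi\|_{L^\infty}$. Hence $F$ is continuous from
$X_T$ to $L^2(0,T;H^{-1}_{per})$. The proof of Lemma \ref{lem:key} applies,
with the new constant, to forces in that space, because $P_nw\to w$ in
$L^2(0,T;H^1)$. By \eqref{agmon} and \eqref{fourier},
$\|Q_nu_m\|_{L^\infty}^2\le\frac{3L}{\pi n}\|u_m\|_{H^1}^2$. So \eqref{res}
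holds with $Cn^{-1/2}$ in place of $KL/(\pi n)$, where $C$ does not depend on
$m$, $n$ or $t$. Existence, uniqueness and decay now follow exactly as in
section \ref{sec:main}. The $L^4$ bound follows from the embedding of $X_T$ in
$L^6$, and the bound on $u_t$ from the equation. \qed

\end{document}
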